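# The denominators in the comparison of relative continuous $K$-theory with cyclic homology

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1** Fix a prime $p$. Let $A=\varprojlim A_j$, $A_j:=A/p^j$, be an associative unital $p$-adic ring, and let $I$ be a two-sided ideal defining the $p$-adic topology. Beilinson [B] compared the pro-spectrum $K(A,I)^\wedge:=\{K(A_j,IA_j)\}$ with the cyclic pro-complex $CC(A)^\wedge:=\{CC(A_j)\}$. Assuming that $A$ has bounded $p$-torsion and $A_1$ has finite stable rank, he proved that $K(A,I)^\wedge$ and $CC(A)^\wedge[1]$ agree, in every finite range of degrees, up to some power of $p$. We determine this power for $I=pA$.

Call a map $f$ an *$e$-isogeny* if there is a map $g$ with $gf=e$ and $fg=e$. For $i\ge1$ set
$$
d_i:=\text{the $p$-part of }\begin{cases}p^i\,i!&\text{if }p-1\text{ divides }i,\\ p^{i-1}(i-1)!&\text{otherwise.}\end{cases}\tag{0.1.1}
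$$
For every $A$ without $p$-torsion, the main theorem (2.2, 2.3) provides a natural map
$$
\lambda:K(A,pA)^\wedge\to CC(A)^\wedge[1]\tag{0.1.2}
$$
which is a $d_i$-isogeny in degrees $<2i$. No condition on the stable rank is needed.

The constant is optimal for every prime and in every degree $n\ge1$. Namely, *the least $e$ for which the groups $\pi_n\operatorname{holim}$ of the two sides are naturally $e$-isogenous is $d_{\lfloor n/2\rfloor+1}$*. This holds whatever map is used, and even if only commutative rings are admitted.

For arbitrary $A$ and $I$, with $p^a\in I$ and $I^{2^s}\subset pA$, we obtain a $p^{i(a+4s+14)}$-isogeny in degrees $<2i$, the cyclic complex being understood in the derived sense (§6).

**0.2** The theorem globalizes (2.4). Let $X$ be a flat separated $\mathbb Z_p$-scheme whose closed fibre $Y$ is projective of dimension $r\ge1$ over a field. If the obstruction to deforming $\xi\in K_0(Y)$ vanishes in continuous cyclic homology, then $d_{\lceil r/2\rceil}\,\xi$ lifts to the continuous $K_0$ of $X$.

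Three things are not done here. We do not compare $\lambda$ with the maps of [B] and [AMMN]. We do not optimize the constant for general $I$. We do not find the optimal denominators with *relative* cyclic homology as the target.

**0.3** Beilinson's theorem grew out of the work of Bloch, Esnault and Kerz [BEK]. Its strongest refinement known to me is due to Antieau, Mathew, Morrow and Nikolaus [AMMN]. Using topological cyclic homology, they remove the two hypotheses for $I=(p)$. For $p$-torsion-free rings they also give an integral isomorphism with relative derived cyclic homology in degrees $\le 2p-5$. Brun [Br] has a result of this kind for nilpotent ideals, and Flach, Krause and Morin [FKM] approach the commutative case through prismatic cohomology.

In higher degrees the denominators in [AMMN] are unspecified. Accordingly, the exponent bounds for Nil groups deduced from them in [CPT] are explicit only for $p\ge 3+n/2$. Mathew [M] made one homotopical ingredient of [B] effective. I know of no earlier explicit bound for the comparison itself that is valid in all degrees.

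**0.4** Several ideas below are borrowed.

- Obtaining cyclic homology from a cyclotomic module with zero Frobenius is the method of [AMMN].
- $THH$ relative to a spherical monoid ring comes from [BMS] §11 and [KN].
- The ring $R$ of 3.1 and its relation to $ku$ are discussed by Devalapurkar and Raksit [DR]. Their work suggested dividing by the Bott element, although their theorems are not used.
- The formula $\beta=(\zeta-1)u$ goes back to Hesselholt [H].
- The residue computation in 5.2 is in the spirit of the explicit reciprocity laws of Coleman and Bloch–Kato. The number $p^i(i-1)!$ already appears in the local volume formula of [BK] §4.

## 1. Isogenies and cyclotomic preliminaries

**1.1** In a stable $\infty$-category, "$e$-isogeny" and "killed by $e$" refer to the homotopy category. For functors with values in spectra we use the $\infty$-category of functors with the pointwise t-structure. Thus quasi-inverses and homotopies are natural.

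We say that $X$ is *killed by $e$ in degrees $\le n$* if $e$ kills $\tau_{\le n}X$. Equivalently, $e$ kills every map from $X$ to an $n$-truncated object. In either sense of "killed", an extension of objects killed by $e$ and $e'$ is killed by $ee'$.

**Lemma.** *Let $f:X\to Y$ be a map in a stable $\infty$-category with a t-structure. Let $\Phi$ be its fibre and $\bar\Phi$ the fibre of $\tau_{\le n}f$. Let $\Phi'\to\Phi$ be a map with $(n+1)$-connective cone. If $e$ kills the composition $\Phi'\to\bar\Phi$, then $\tau_{\le n}f$ is an $e$-isogeny.*

*Proof.* The cone of $\Phi\to\bar\Phi$ is the cone of $\tau_{>n}f$. So the cone of $\Phi'\to\bar\Phi$ is $(n+1)$-connective. Since $\bar\Phi$ is $n$-truncated, $\operatorname{Hom}(\bar\Phi,\bar\Phi)$ injects into $\operatorname{Hom}(\Phi',\bar\Phi)$. Hence $e$ kills $\bar\Phi$.

Write $\bar f:\bar X\to\bar Y$ for $\tau_{\le n}f$. In the category of arrows, $\alpha=(\bar\Phi\to\bar X)$ is an extension of $(0\to\bar Y)$ by $(\bar\Phi=\bar\Phi)$, and $e$ kills the latter. So $e\cdot\mathrm{id}_\alpha$ factors through a map $(0\to\bar Y)\to\alpha$, that is, through a map $g:\bar Y\to\bar X$. On targets this gives $g\bar f=e$, and on cones it gives $\bar fg=e$. ∎

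**1.2** *Cyclotomic spectra.* Unless stated otherwise, spectra and complexes are $p$-completed and tensor products are derived. A *dg ring* is a connective associative $\mathbb Z$-algebra in spectra. Cyclotomic spectra are $p$-typical and bounded below. Such a spectrum $X$ carries an action of the circle $\mathbb T$ and an equivariant Frobenius $\varphi:X\to X^{tC_p}$. We use the following facts.

(a) $TC(X)$ is the fibre of $\mathrm{can}-\varphi:TC^-(X)=X^{h\mathbb T}\to TP(X)=X^{t\mathbb T}$. If $\varphi=0$, then $TC(X)=X_{h\mathbb T}[1]$. The functor $TC$ is right adjoint to the tensor functor that gives a spectrum the trivial cyclotomic structure. See [NS].

(b) $TC$ lowers connectivity by at most 1, and $TC/p$ commutes with filtered colimits of connective cyclotomic spectra. See [CMM] §2.

(c) Set $T:=THH(\mathbb Z)$. For dg rings one has $THH(A)\otimes_TTHH(A')=THH(A\otimes A')$ as cyclotomic spectra. Also $THH(A)\otimes_T\mathbb Z=HH(A)$, compatibly with the circle action.

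(d) $THH_*(\mathbb F_p)=\mathbb F_p[u]$ with $\deg u=2$, and $\varphi(u)$ is invertible in $\pi_*THH(\mathbb F_p)^{tC_p}$. For a perfect $\mathbb F_p$-algebra $k$ one has $TC^-_*(k)=W(k)[u,t]/(ut-p)$, and $TP_*(k)$ is obtained by inverting $t$. See [NS] IV.4 and [BMS] §6.

(e) Suppose a map of dg rings is surjective on $\pi_0$ with nilpotent kernel. Then its relative $K$-theory and relative $TC$ agree ([DGM] 7.0.0.2). They are 1-connective, since the map is bijective on $K_0$ and surjective on $K_1$. For ordinary rings in which $p$ is nilpotent, the uncompleted relative $K$-groups are $p$-groups of bounded exponent ([GH], Theorem A), so completion changes nothing.

(f) $TC(A)=\operatorname{holim}TC(A\otimes\mathbb Z/p^j)$. Indeed, modulo $p$ the tower $A\otimes\mathbb Z/p^j$ is pro-isomorphic to $A$, and the same holds for smash powers. By connectivity the assertion holds for $THH$, and $TC$ commutes with limits of towers of connective cyclotomic spectra.

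**1.3** *Group rings.* Let $H$ be an abelian group. Then $THH(\mathbb S[H])=\mathbb S[LBH]$, where $L$ is the free loop space. Constant loops give a natural map of commutative cyclotomic algebras $\mathbb S[BH]\to THH(\mathbb S[H])$, whose source has the trivial structure. Since $LBH/BH=H$,
$$
THH(\mathbb S[H])\otimes_{\mathbb S[BH]}\mathbb S=\mathbb S[H],\tag{1.3.1}
$$
with trivial circle action and Frobenius $h\mapsto h^p$. See [NS] IV.3 and [BMS] §11. If $H$ is uniquely $p$-divisible, then $\mathbb S[BH]=\mathbb S$, so (1.3.1) describes $THH(\mathbb S[H])$ itself.

## 2. The main theorem and an application to schemes

**2.1** For a dg ring $A$ set
$$
F(A):=\operatorname{fib}\bigl(TC(A)\to TC(A\otimes\mathbb F_p)\bigr),\qquad G(A):=HH(A)_{h\mathbb T}[1].
$$
So $G(A)$ is the shifted, completed, derived cyclic complex. We write $F_n$ and $G_n$ for the homotopy groups. Both functors depend only on the $p$-completion of $A$.

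**2.2** *The main theorem.*

**Theorem.** *(i) There is a map $\lambda:F\to G$ of functors on dg rings such that $\tau_{<2i}\lambda$ is a $d_i$-isogeny for every $i\ge1$.*

*(ii) Let $n\ge1$ be $2i-2$ or $2i-1$. If the functors $F_n$ and $G_n$ on commutative rings without $p$-torsion are $e$-isogenous, then $d_i$ divides $e$.*

For example, $d_1,\dots,d_4$ are $2,8,16,128$ for $p=2$, and $1,9,9,243$ for $p=3$.

Sections 3–5 contain the proof. It has three steps.

- Adjoin a $p$th root of unity $\zeta$, trivialize its class in $K_1$, and kill the Bott element $\beta$ that results. This turns $F$ into cyclic homology integrally, and defines $\lambda$.
- In the homology of $\mathbb{CP}^\infty$, with its basis of divided powers $b_k$, the Bott element acts by $b_{k-1}\mapsto pk\,b_k$. So the fibre of $\lambda$ is built from Moore objects of orders $p,2p,3p,\dots$. This gives (i) for odd $p$. The prime 2 needs a further argument.
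- For odd $p$, residues show that the cokernel of $\lambda$ can have exponent $d_i$, and naturality shows that no other map does better. For $p=2$, the group $F_n$ can contain an element of order divisible by $d_i$ that every natural map kills.

**2.3 Corollary.** *For $p$-adic rings without $p$-torsion there is a natural map (0.1.2) whose truncation $\tau_{<2i}$ is a $d_i$-isogeny. The homotopy limits of its source and target are $F(A)$ and $G(A)$.*

*Proof.* Apply 2.2(i) to the tower $A_j$. The dg algebra $\mathbb Z/p^j\otimes\mathbb F_p$ is exterior on a class of degree 1, and the transition maps factor through the augmentation. So the tower of dg rings $A_j\otimes\mathbb F_p$ is pro-isomorphic to $A_1$. By 1.2(e), $\{F(A_j)\}=K(A,pA)^\wedge$.

The higher Tor's in the tensor powers of $\mathbb Z/p^j$ form pro-zero systems. Hence the map from $\{G(A_j)\}$ to the underived pro-complex $CC(A)^\wedge[1]$ is an isomorphism on each truncation. The last assertion is clear for $G$, and follows from 1.2(f) for $F$. ∎

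**2.4** Let $X$ be a flat separated $\mathbb Z_p$-scheme and $X_j:=X\otimes\mathbb Z/p^j$. Suppose that $Y:=X_1$ is covered by $r+1$ open affines. In this subsection $K$ is uncompleted non-connective $K$-theory.

**Corollary.** *The map $\lambda:\operatorname{holim}K(X_j,Y)\to\operatorname{holim}CC(X_j)[1]$ is a $d_i$-isogeny in degrees $<2i-r$. In particular, if $2i\ge r$ and $\lambda$ kills the boundary of $\xi\in K_0(Y)$, then $d_i\xi$ lifts to $\pi_0\operatorname{holim}K(X_j)$.*

*Proof.* By Zariski descent, as in [B] 2.3–2.4, the two sides are homotopy limits of values of $F$ and $G$ over the intersections of the given affines. Such a limit lowers connectivity by at most $r$. So in degrees $<2i-r$ it is unchanged when its terms are replaced by their truncations $\tau_{<2i}$. Now use 2.2(i). The second assertion is the case of degree $-1$. ∎

## 3. The logarithm and its fibre

**3.1** Let $\zeta$ be a primitive $p$th root of unity. Set $O:=\mathbb Z_p[\zeta]$ and $\varpi:=\zeta-1$. The homomorphism $\mathbb Z_p\to\mu_p\subset O^\times$, $a\mapsto\zeta^a$, is equivariant for $\Gamma:=\mathbb Z_p^\times$. By 1.3 it gives $\Gamma$-equivariant maps of commutative cyclotomic algebras
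$$
\mathbb S[B\mathbb Z_p]\to E:=\mathbb S[B\mu_p]\to T':=THH(O).
$$
Set
$$
P:=E\otimes_{\mathbb S[B\mathbb Z_p]}\mathbb S=\mathbb S[B^2(p\mathbb Z_p)],\qquad R:=T'\otimes_EP.\tag{3.1.1}
$$
The element $p\in p\mathbb Z_p$ defines the *Bott element* $\beta\in\pi_2P$. It comes from the augmentation ideal of $P$.

Let $\Delta:=\mu_{p-1}\subset\Gamma$. Its order is prime to $p$, so $\Delta$-invariants form a functorial direct summand. Let $\mathbb S(1)$ be the sphere with $\Delta$-action defined by $\mathbb S[B\mathbb Z_p]=\mathbb S\oplus\mathbb S(1)[1]$, and write $(k)$ for the twist by its $k$th power. We regard $\beta$ as a $\Delta$-equivariant $P$-linear map $P(1)[2]\to P$, with cone $P/\beta$.

One has $P\otimes_E\mathbb Z_p=\mathbb Z_p\otimes\mathbb S[B^2\mathbb Z_p]$. Its homotopy is a divided power algebra with basis $b_k$, $\deg b_k=2k$, and $\beta$ maps to $pb_1$. Thus
$$
\beta\,b_{k-1}=pk\,b_k.\tag{3.1.2}
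$$

The reduction $O\to\mathbb F_p$ is trivial on $\mu_p$. So it extends to a $\Gamma$-equivariant map of cyclotomic algebras $R\to THH(\mathbb F_p)$, with trivial action on the target. Its restriction to $P$ factors through the augmentation. We obtain a $\Delta$-equivariant map of cyclotomic $R$-modules
$$
R/\beta\to THH(\mathbb F_p).\tag{3.1.3}
$$

**3.2 Lemma.** *One has $\pi_*R=O[u]$ with $\deg u=2$ and $\beta=\varpi u$. The map $R\to THH(\mathbb F_p)$ is reduction modulo $\varpi$. The element $\varphi(u)$ is invertible in $\pi_*R^{tC_p}$.*

*Proof.* We have $\mathbb S[B\mathbb Z]=\mathbb S[B\mathbb Z_p]$. So (1.3.1) gives
$$
R=T'\otimes_{THH(\mathbb S[x^{\pm1}])}\mathbb S[x^{\pm1}],\qquad x\mapsto\zeta.
$$
Therefore, $\mathbb T$-equivariantly,
$$
R/(x-1)=THH(O\otimes_{\mathbb S[x^{\pm1}]}\mathbb S)=THH(\mathbb F_p).\tag{3.2.1}
$$
Since $\pi_0R=O$, 1.2(d) and Nakayama's lemma give $\pi_*R=O[u]$.

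By the Hurewicz theorem, the cone of $T'\to R$ is 2-connective with $\pi_2=Ob_1$. We get an exact sequence
$$
Ou\to Ob_1\to\pi_1T'=\Omega^1_{O/\mathbb Z_p}\to0.
$$
As $\Omega^1_{O/\mathbb Z_p}\cong O/\varpi^{p-2}$, the image of $u$ is $\varpi^{p-2}b_1$ up to a unit. The image of $\beta$ is $pb_1$. So $\beta=\varpi u$ after rescaling $u$.

The Tate construction commutes with limits of towers of connective spectra, so $R^{tC_p}$ is $(x-1)$-complete. Modulo $x-1$, the element $\varphi(u)$ is invertible by (3.2.1) and 1.2(d). Hence it is invertible. ∎

**3.3** Let $D$ be the fibre of (3.1.3). By 3.2 it is the group $\varpi O$ placed in degree 0.

**Proposition.** *The Frobenius of $D$ is canonically zero, compatibly with the actions of $R$ and $\Delta$.*

*Proof.* The Frobenius is a $\mathbb T\times\Delta$-equivariant $R$-linear map $D\to D^{tC_p}$, where $R$ acts on the target through $\varphi:R\to R^{tC_p}$. Forget the group actions. Then $D$ is the cone of $u:R[2]\to R$, and $u$ acts invertibly on the target by 3.2. So the space of $R$-linear maps is contractible, and so is its space of homotopy fixed points. ∎

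**Lemma.** *The map $T\to(T')^\Delta$ is an equivalence.*

*Proof.* We may assume that $p$ is odd. The functor $\otimes_T\mathbb Z$ is conservative on bounded below modules, so it suffices to show that $HH(O)^\Delta=\mathbb Z_p$.

Write $O=\mathbb Z_p[w]/(w^{p-1}+p)$, where $\Delta$ acts on $w$ by the tautological character $\omega$. The equation is invariant. So the groups $HH_{>0}(O)$ vanish in even degrees and are equivariantly isomorphic to $(O/w^{p-2})\,dw$ in odd degrees. Only the characters $\omega,\dots,\omega^{p-2}$ occur there. ∎

For a cyclotomic $T$-module $M$ set $M\{A\}:=TC(THH(A)\otimes_TM)$. Let $N$ be the fibre of $T\to THH(\mathbb F_p)$, so that $F(A)=N\{A\}$. The map $T\to R/\beta$ induces
$$
N\to D^\Delta=p\mathbb Z_p.\tag{3.3.1}
$$
Identify $p\mathbb Z_p$ with $\mathbb Z_p$ by dividing by $p$. The proposition and 1.2(a),(c) give $D^\Delta\{A\}=G(A)$. We define the *logarithm* $\lambda:F\to G$ as the map induced by (3.3.1). For commutative $A$ it is $TC_*(A)$-linear.

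Let $Q$ be the fibre of (3.3.1). The fibre of $\lambda$ is then $\Phi(A):=Q\{A\}$. By the lemma,
$$
Q=(T'\otimes_EQ_E)^\Delta,\qquad Q_E:=\operatorname{fib}(E\to P/\beta).\tag{3.3.2}
$$

**3.4 Theorem.** *There is a sequence of cyclotomic $T$-modules $0=Q^{(0)}\to Q^{(1)}\to\dots\to Q$ such that $Q/Q^{(m)}$ is $(2m+1)$-connective and*
$$
Q^{(k)}/Q^{(k-1)}=\bigl(T'(k)^\Delta/pk\bigr)[2k-1].\tag{3.4.1}
$$

*Proof.* By (3.3.2) it suffices to construct such a sequence of $\Delta$-equivariant $E$-modules for $Q_E$, with quotients $(E(k)/pk)[2k-1]$.

By the homology of an $E$-module $M$ we mean $\pi_*(M\otimes_E\mathbb Z_p)$. By (3.1.2), the homology of $Q_E$ is $(\mathbb Z_p/pk)(k)$ in degree $2k-1$ for $k\ge1$, and is zero in the other degrees.

Suppose we have $Q_E^{(k-1)}\to Q_E$ that accounts exactly for the homology in degrees $<2k-1$. By the Hurewicz theorem, its cone $M$ is $(2k-1)$-connective, and $\pi_{2k-1}M=(\mathbb Z_p/pk)(k)$. A generator of this group extends to an equivariant map
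$$
(E(k)/pk)[2k-1]\to M,
$$
which is bijective on homology in degree $2k-1$. Define $Q_E^{(k)}$ by pulling back $Q_E\to M$ along this map. ∎

Set $\Phi^{(m)}(A):=Q^{(m)}\{A\}$. By 1.2(b), $\Phi/\Phi^{(m)}$ is $2m$-connective. Also
$$
(\Phi^{(k)}/\Phi^{(k-1)})(A)=\bigl(TC(A\otimes O)(k)^\Delta/pk\bigr)[2k-1].\tag{3.4.2}
$$

**3.5** *Proof of 2.2(i) for odd $p$.* The Moore spectrum $\mathbb S/pk$ is killed by $pk$. So $\Phi^{(m)}$ is killed by $p^mm!$. If $p-1$ divides $i$, apply 1.1 with $n=2i-1$ and $\Phi'=\Phi^{(i)}$.

Otherwise take $\Phi'=\Phi^{(i-1)}$. We must show that $\Phi/\Phi^{(i-1)}$ is $2i$-connective. By (3.4.2) it is enough that $TC(A\otimes O)(i)^\Delta$ be 1-connective.

The group $\Delta$ acts trivially on $TC(A\otimes\mathbb F_p)$, so $TC(A\otimes\mathbb F_p)(i)^\Delta=0$. By 1.2(f), the fibre of $TC(A\otimes O)\to TC(A\otimes\mathbb F_p)$ is the limit of the corresponding fibres for $A\otimes O/p^j$. By 1.2(e), the terms of this tower and the fibres of its transition maps are 1-connective. Hence so is the limit. ∎

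## 4. The prime 2

**4.1** In this section $p=2$, so $\Delta=1$ and $T'=T$. The difficulty is that $\mathbb S/2k$ is killed by $2k$ only for even $k$. On $\mathbb S/2$, multiplication by 2 is the composition
$$
\mathbb S/2\to\mathbb S[1]\xrightarrow{\ \eta\ }\mathbb S\to\mathbb S/2.
$$

Set $T'':=THH(\mathbb Z[\sqrt{-1}])$. Extension and restriction of scalars for perfect complexes give maps of cyclotomic $T$-modules $\mathrm{ext}:T\to T''$ and $\mathrm{tr}:T''\to T$, with $\mathrm{tr}\circ\mathrm{ext}=2$.

The image of $\eta$ in $K_1(\mathbb Z[\sqrt{-1}])$ is the class of $-1$, which is divisible by 2. So $T''/2k$ is killed by $2k$ for every $k$. Hence $T''\otimes_TQ^{(m)}$ is killed by $2^mm!$. The transfer would now give 2.2(i) with $2d_i$ in place of $d_i$. The rest of the section removes the extra factor.

**4.2 Lemma.** *Let $\iota:Q^{(i)}\to Q$ be the structure map. Then $2^ii!\,\iota$ factors through a map $T[2i]\to Q$.*

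*Proof.* Set $d':=2^{i-1}(i-1)!$ and $Q'':=T''\otimes_TQ$. By 4.1, the map $d'\,\mathrm{ext}\circ\iota:Q^{(i)}\to Q''$ vanishes on $Q^{(i-1)}$. So it factors through a map
$$
h:(T/2i)[2i-1]\to Q''.
$$
Then $2^ii!\,\iota=2id'\iota$ factors through $i\cdot\mathrm{tr}\circ h$. It suffices to show that the latter map vanishes on the bottom cell.

The restriction of $h$ to that cell is an element $\xi\in TC_{2i-1}(Q'')$ killed by $2i$. We need $\mathrm{tr}(i\xi)=0$. Since $G_{2i}(\mathbb Z)=0$ and $TC_{2i}(\mathbb F_2)=0$, the map $TC_{2i-1}(Q)\to TC_{2i-1}(T)$ is injective. So it is enough that $\mathrm{tr}$ kill the elements of order 2 in $TC_{2i-1}(T'')$.

For a finite extension $L$ of $\mathbb Q_2$ one has $TC_{2i-1}(O_L)=K_{2i-1}(O_L;\mathbb Z_2)$ by [HM]. For $i\ge2$ this group is naturally $H^1(L,\mathbb Z_2(i))$ by [RW]. For $i=1$ it is the subgroup of $H^1(L,\mathbb Z_2(1))$ given by the units. In both cases its torsion is $H^0(L,\mathbb Q_2/\mathbb Z_2(i))$. Thus it has just one element of order 2, which comes from the element of order 2 for $\mathbb Q_2$. The relation $\mathrm{tr}\circ\mathrm{ext}=2$ finishes the proof. ∎

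**4.3** *Proof of 2.2(i) for $p=2$.* Apply 1.1 with $n=2i-1$ and $\Phi'=\Phi^{(i)}$. By 4.2 it suffices to show that every map $\delta:T[2i]\to Q$ induces the zero map of functors $TC(A)[2i]\to\bar\Phi(A)$.

The source is $(2i-1)$-connective and the target is $(2i-1)$-truncated. So this can be checked on $\pi_{2i-1}$, and $\pi_{2i-1}\bar\Phi$ is a subgroup of $F_{2i-1}$.

Cyclotomic spectra carry a t-structure whose connective objects are those with connective underlying spectrum. For bounded below objects its homotopy groups are the groups $TR_*$; see [AN]. By [AGH], Theorem B, the groups $TR^r_q(\mathbb Z)$ vanish for even $q>0$ and are finite for odd $q$. Also $TR(\mathbb F_2)=\mathbb Z_2$ by [HM]. Hence $TR_{2i}(N)=0$.

It follows that the map $\mathbb S[2i]\to N$ defined by $\delta$ factors through a $(2i+1)$-connective cyclotomic spectrum $N_1$. So the map $TC_{-1}(A)\to F_{2i-1}(A)$ factors through $TC_{2i-1}(THH(A)\otimes N_1)$. This group is zero by 1.2(b). ∎

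## 5. The lower bound

**5.1** Rings in this section are commutative. Set $V_z:=V[z^{1/p^\infty}]$. A tilde denotes the kernel of evaluation at $z=0$. The spectra $G(V_z)$ and $G(V[z])$ are completed direct sums over the degree $s$ in $z$, so an element of their homotopy has *components*.

The groups $G_*(A)$ form a module over negative cyclic homology $HC^-_*(A)$. Let $t\in HC^-_{-2}(\mathbb Z)$ be the periodicity class. Let $\epsilon\in G_{2i-1}(\mathbb Z)$ be the generator obtained as the boundary of $t^{-i}$, so that $t^i\epsilon=0$.

Since $HH(\mathbb Z_z)$ lies in degree 0, the spectrum $G(V_z)$ is the completed sum of the $G(V)z^s$. Call $V$ *even* if $HH_*(V)$ is torsion-free and lies in even degrees. In that case $G_*(V_z)$ is torsion-free, lies in odd degrees, and its elements are determined by their components.

**Lemma.** *Let $V_0$ be a reduced finite flat algebra over $\mathbb Z$ or $\mathbb Z_p$, and let $n\ge2$.*

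*(i) If $V$ is an even $V_0$-algebra, the maps $\tilde G_n(V_0[z^{1/p^k}])\to\tilde G_n(V_z)$ vanish.*

*(ii) A torsion element of $\tilde G_n(V_0[z])$ with zero components is zero.*

*Proof.* The degree $s>0$ part of the cyclic complex of $V_0[z]$ is $HH(V_0)_{hC_s}$. Its homology is finitely generated over $\mathbb Z_p$, and is finite in positive degrees. This gives (i).

It also shows that $\tilde G_n(V_0[z])$ is the derived completion of a sum of cyclic groups $\mathbb Z/p^{k_\alpha}$. This is the group of null families in $\mathbb Z_p$, modulo the families $(p^{k_\alpha}c_\alpha)$ with $(c_\alpha)$ null. An element with zero components has the form $(p^{k_\alpha}c_\alpha)$ with $c_\alpha\in\mathbb Z_p$. If it is torsion, then a nonzero multiple of $(c_\alpha)$ is null, and so $(c_\alpha)$ is null. ∎

**5.2 Proposition.** *Let $p$ be odd and $a\in\mathbb Z_p$. If $az\epsilon$ lies in $\lambda(F_{2i-1}(\mathbb Z_z))$, then $d_i$ divides $a$.*

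*Proof.* (i) Let $U$ be the completion of $\mathbb Z[z^{\pm1/p^\infty}]$, and $R_U:=THH(U)\otimes_TR$. With $x$ as in 3.2, set
$$
y:=x-1,\qquad\nu:=x^p-1,\qquad\Lambda:=U[[y]].
$$
By (3.2.1), $R_U/y=THH(U/p)$. By 1.2(d) and $y$-completeness, $TC^-_*(R_U)$ and $TP_*(R_U)$ vanish in odd degrees and are free $\Lambda$-modules of rank 1 in even degrees. By 1.3, $\varphi(x)=x^p$ and $\varphi(z)=z^p$.

The class $\beta$ vanishes modulo $y$. So $\beta=yu$ in $TC^-_2$, and $u$ is a generator by 3.2. The product of $u$ with a generator of $TC^-_{-2}$ generates the kernel $(\nu/y)$ of $\Lambda\to\pi_0R_U=U[\zeta]$. Therefore
$$
TC^-_{2i}(R_U)=y^{-i}\Lambda\beta^i,\qquad TP_{2i}(R_U)=\nu^{-i}\Lambda\beta^i,\qquad\varphi(\beta)=\beta.
$$
Let $M$ be $TC_{2i-1}$ of the fibre of $R_U\to THH(U/p)$. Dropping $\beta^i$ from the notation, we get
$$
M=y\nu^{-i}\Lambda\,\big/\,(1-\varphi)\,y^{1-i}\Lambda.\tag{5.2.1}
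$$
An element $\gamma\in\Gamma$ acts by $h(x)\mapsto\gamma^ih(x^\gamma)$. The subgroup $y\Lambda$ maps to zero in $M$, because $\sum\varphi^k$ converges on it.

The map $M\to\pi_{2i-1}D\{U\}=\varpi U[\zeta]\epsilon$ comes from a $TP_*(R_U)$-linear map that takes $y$ to $\varpi$. So it is
$$
h\mapsto\kappa^i\,(\nu^ih)(\zeta)\,\epsilon,
$$
where $\kappa t^{-1}$ is the image of the generator $\beta/\nu$ in $\pi_2O^{t\mathbb T}$. The element $\gamma$ multiplies $\beta/\nu$ by $\gamma(x^p-1)/(x^{p\gamma}-1)$, which equals 1 at $x=\zeta$. So the unit $\kappa$ lies in $\mathbb Z_p^\times$.

The image of $F_{2i-1}(U)$ in $M$ is $\Gamma$-invariant. The hypothesis therefore provides an invariant class $h\in M$ with
$$
(\nu^ih)(\zeta)=a'z,\qquad a':=\kappa^{-i}pa.
$$

(ii) An invariant class in $M\otimes\mathbb Q$ is determined by $(\nu^ih)(\zeta)$. Indeed, if this value is zero then $h\in\nu^{1-i}\Lambda[1/p]$. The element $\gamma=1+p$ acts on $\nu^{-k}\Lambda/\nu^{1-k}\Lambda$ by the scalar $\gamma^{i-k}$, which differs from 1 for $0\le k<i$. Since $\nu\Lambda$ maps to zero in $M$, the class vanishes.

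Choose $h_0\in y(\nu/y)^{-i}\,\mathbb Z_p[[y]][1/p]$ with the same polar part as $(\log x^p)^{-i}$ at each primitive $p$th root of unity. Then $\gamma^ih_0(x^\gamma)-h_0(x)$ has no poles and vanishes at $x=1$. So the class of $h_0z$ is invariant. As $(\nu^ih_0)(\zeta)=1$, we conclude that
$$
h=a'h_0z\quad\text{in }M\otimes\mathbb Q.\tag{5.2.2}
$$

(iii) Let $\operatorname{res}$ denote the sum of residues at all $p$th roots of unity. By Weierstrass division it takes values in $\mathbb Z_p$ on $\nu^{-k}\mathbb Z_p[[y]]\,dx$. For $h=\sum h_sz^s\in y\nu^{-i}\Lambda$ set
$$
\ell_1(h):=\sum_{k\ge0}\operatorname{res}\Bigl(h_{p^k}\,x^{p^k}\frac{dx}x\Bigr),\qquad
\ell_2(h):=\sum_s\operatorname{res}\Bigl(h_s\,\frac{dx}{x-1}\Bigr).
$$
Both sums converge in $\mathbb Z_p$, by Weierstrass division over $U$.

The trace along $x\mapsto x^p$ takes $x^{pc}\,dx/x$ to $x^c\,dx/x$, kills $x\,dx/x$, and fixes $dx/(x-1)$. Hence $\ell_1$ and $\ell_2$ vanish on $(1-\varphi)y^{1-i}\Lambda$, and they define maps $M\to\mathbb Z_p$.

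Near a primitive root $\zeta$ write $x=\zeta e^w$. The polar part of $h_0$ there is $(pw)^{-i}$, and $h_0$ vanishes at $x=1$. Thus
$$
\ell_1(h_0z)=\sum_{\zeta\ne1}\frac{\zeta}{p^i(i-1)!}=\frac{-1}{p^i(i-1)!}.
$$
For $i\ge2$, with $B_i$ the Bernoulli number,
$$
\ell_2(h_0z)=\operatorname{Res}_{w=0}\,(pw)^{-i}\,d\log\frac{e^{pw}-1}{e^w-1}=\frac{(p^i-1)B_i}{p^i\,i!}.
$$
By (5.2.2), both numbers become integral when multiplied by $pa$. The first shows that $p^{i-1}(i-1)!$ divides $a$ in $\mathbb Z_p$. If $p-1$ divides $i$, then $B_i$ has valuation $-1$ by the von Staudt–Clausen theorem, and the second shows that $p^ii!$ divides $a$. ∎

**5.3** *Proof of 2.2(ii) for odd $p$.* Let $f:F_n\to G_n$ be an $e$-isogeny.

(i) We use three test rings:
$$
V=\mathbb Z,\qquad V=\mathbb Z[p^{1/p^\infty}],\qquad V=\mathbb Z[H]\ \text{ with }H:=(\mathbb Q_p/\mathbb Z_p)^{i-1}.
$$
The second is $\mathbb Z[a_1^{1/p^\infty}]/(a_1-p)$. The third is the quotient of $\mathbb Z[a_1^{1/p^\infty},\dots,a_{i-1}^{1/p^\infty}]$ by the elements $a_k-1$.

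The monomials in the $a_k^s$ define elements of $HC^-_0(V)$. There each defining equation is divisible by $t$, and $HH_*(V)$ is the divided power algebra over the completion $\hat V$ on the classes (equation)$/t$; see [BMS] §5. In particular the test rings are even.

(ii) We construct natural maps
$$
F_{2i-1}\xrightarrow{\ f'\ }G'\xleftarrow{\ \rho\ }G_{2i-1}
$$
such that $e$ kills the cokernel of $f'$, and $\rho$ is bijective on the reduced groups of $V_z$ for each test ring. For $n=2i-1$ take $f'=f$ and $\rho=\mathrm{id}$.

Let $n=2i-2$. Let $F^c(A)$ be the *uncompleted* colimit of $F$ over the finitely generated subrings of $A$, and define $G^c$ in the same way. By 1.2(b), $F$ and $G$ are the completions of $F^c$ and $G^c$. So there is a natural surjection
$$
\rho:G_{2i-1}\to G':=\operatorname{Hom}(\mathbb Q_p/\mathbb Z_p,\,G^c_{2i-2}),
$$
whose kernel is the derived completion of $G^c_{2i-1}$. By 5.1(i), $\rho$ is bijective on $\tilde G_{2i-1}(V_z)$. There is a similar surjection for $F$. Composing it with the map induced by $f$ gives $f'$.

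We use $\rho$ to identify $\tilde G'(V_z)$ with $\tilde G_{2i-1}(V_z)$.

(iii) Let $\mu:G_{2i-1}\to F_{2i-1}$ be a natural map with $\mu\lambda=d_i$, provided by 2.2(i). Set $\theta:=f'\mu$, so that
$$
\theta\lambda=d_if'.\tag{5.3.1}
$$
For $V=\mathbb Z$ write $\theta(z\epsilon)=\sum_{s>0}c_sz^s\epsilon$. Let $a$ be a monomial in the $a_k$. Naturality for the map $\mathbb Z_z\to V_z$, $z^s\mapsto a^sz^s$, gives
$$
\theta(az\epsilon)=\sum_sc_sa^sz^s\epsilon.
$$

For the second test ring one has $(a_1-p)^iz\epsilon=0$, since $t^i\epsilon=0$. Expanding and applying $\theta$, we get $c_s(a_1^s-p)^i\epsilon=0$. Multiplication by $t^{i-1}$ gives $c_s(p^s-p)^i=0$ in $G_1(V)=\hat V$. So $c_s=0$ for $s\ne1$.

Put $c:=c_1$. We have shown that $\theta(az\epsilon)=c\,az\epsilon$ for all monomials $a$. The substitutions $z\mapsto z^s$ and $p$-adic continuity show that $\theta=c$ on all of $\tilde G_{2i-1}(\mathbb Z_z)$.

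(iv) We show that $d_i$ divides $c$, using $V=\mathbb Z[H]$. By 1.3, the standard basis of the Tate module of $H$ gives classes $\beta_k\in\pi_2\mathbb S[BH]\to TC_2(V)$.

For a single factor of $H$, both $\beta_k$ and $(a_k-1)/t$ generate $HH_2(V)=\hat V\otimes H_2(BH;\mathbb Z_p)$, and both lie in the summand of the unit element of $H$. So, after rescaling $\beta_k$ by a unit of $\mathbb Z_p$, we have $t\beta_k\equiv a_k-1$ modulo $t^2$.

Since $d_1=1$, there is $v_0\in\tilde F_1(\mathbb Z_z)$ with $\lambda(v_0)=t^{i-1}z\epsilon$. For $v:=\beta_1\cdots\beta_{i-1}v_0$ we get
$$
\lambda(v)=\prod_k(a_k-1)\cdot z\epsilon.
$$
This is the image of the basis element $\beta_1\cdots\beta_{i-1}z$ under $HH_{2i-2}(V_z)\to G_{2i-1}(V_z)$. By evenness, that map is injective with torsion-free cokernel. So $\lambda(v)$ is not divisible by $p$. By (iii) and (5.3.1), $c\,\lambda(v)=d_if'(v)$. Hence $d_i$ divides $c$.

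(v) By (5.3.1), $f'=(c/d_i)\lambda$ on $\tilde F_{2i-1}(\mathbb Z_z)$. So the image of $f'$ is contained in that of $\lambda$. It contains $ez\epsilon$, and 5.2 shows that $d_i$ divides $e$. ∎

**5.4** *Proof of 2.2(ii) for $p=2$.* Let $f:F_n\to G_n$ be an $e$-isogeny. Then $e$ kills the kernel of $f$.

(i) Let $\mathcal O$ be the ring of integers of $\mathbb C_2$. The ring $TC_*(\mathcal O)$ is polynomial over $\mathbb Z_2$ on a Bott class of degree 2. It does not change under complete algebraically closed extensions of $\mathbb C_2$; see [H] and [HN]. The ring $\mathcal O$ is even, and $TC_{2i}(\mathcal O/2)$ is torsion-free; see [BMS] §§5, 8.

The quotients (3.4.2) for $A=\mathcal O$ have homotopy $\mathbb Z_2/2k$ in the odd degrees $\ge2k-1$, and zero in the other degrees. So $\pi_{2i-1}\Phi(\mathcal O)$ has order $d_i$. Since $G_{2i}(\mathcal O)=0$, this group embeds in
$$
F_{2i-1}(\mathcal O)=\operatorname{coker}\bigl(TC_{2i}(\mathcal O)\to TC_{2i}(\mathcal O/2)\bigr).
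$$
The torsion of this cokernel embeds in $\mathbb Q_2/\mathbb Z_2$. Hence $\pi_{2i-1}\Phi(\mathcal O)$ is cyclic. Let $\alpha$ be a generator. As $G_{2i-1}(\mathcal O)$ is torsion-free, the case $n=2i-1$ follows.

(ii) Let $n=2i-2\ge2$. By [HM], $TC_{-1}$ of a commutative ring is the completed cokernel of Frobenius minus 1 on its Witt vectors. Let $\partial\in\widetilde{TC}_{-1}(\mathbb Z[z])$ be the class of the Teichmüller element $[z]$. It is invariant under $z\mapsto z^2$. Over a field of characteristic 2 it is an Artin–Schreier–Witt character, whose reduction modulo 2 corresponds to the equation $w^2-w=z$.

We claim that $\partial\alpha\in\pi_{2i-2}\Phi(\mathcal O_z)$ has order $d_i$. Embed $\mathcal O_z$ in the ring of integers $\mathcal O'$ of a completed algebraic closure of $\mathbb C_2(z)$ with the Gauss norm. Choose an automorphism $\sigma$ of $\mathcal O'$ over $\mathcal O_z$ that moves $w$ in the residue field. Then $\partial$ maps to a unit in $\pi_{-1}TC(\mathcal O')^{h\sigma}=\mathbb Z_2$.

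By (3.4.2), $\Phi(\mathcal O)\to\Phi(\mathcal O')$ is an equivalence. So $\Phi(\mathcal O')^{h\sigma}=\Phi(\mathcal O)\oplus\Phi(\mathcal O)[-1]$, and $\partial\alpha$ maps to a unit multiple of $\alpha$ in the second summand. This proves the claim.

(iii) The functor $\Phi$ commutes with filtered colimits, since it does so modulo 2 and each of its homotopy groups has uniformly bounded exponent. So $\alpha$ comes from a class $\alpha_L$ over $O_L$, for some finite extension $L$ of $\mathbb Q_2$. Let $v\in\tilde F_{2i-2}(O_L[z])$ be the image of $\partial\alpha_L$.

The element $f(v)$ is torsion and is invariant under $z\mapsto z^2$. This substitution doubles the degree, so the components of $f(v)$ vanish, by induction on the degree. By 5.1(ii), $f(v)=0$. Hence $ev=0$.

Thus $e\,\partial\alpha_L$ comes from $\tilde G_{2i-1}(O_L[z])$. By 5.1(i) it vanishes over $\mathcal O_z$. By (ii), $d_i$ divides $e$. ∎

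## 6. Coda: other ideals

**6.1** By a *square-zero step* we mean a map $B\to B/B^1$, where $B=B^0\leftarrow B^1\leftarrow B^2=0$ is a filtered dg $\mathbb F_p$-algebra with connective terms. The next lemma is an effective case of [GH], Theorem A.

**Lemma.** *The relative $K$-theory of a square-zero step is naturally killed by $p^{2n}$ in degrees $\le n$.*

*Proof.* The filtration induces one on $THH(B)$, such that $\varphi$ takes $\mathrm{Fil}^w$ to $(\mathrm{Fil}^{pw})^{tC_p}$; see [Br] and [AMMN]. Since $B^2=0$, the term $\mathrm{Fil}^w$ is $(w-1)$-connective. The relative $K$-theory is $TC(\mathrm{Fil}^1)$.

For $w\ge1$ the Frobenius of $\mathrm{gr}^w$ is zero. So $TC(\mathrm{gr}^w)=(\mathrm{gr}^w)_{h\mathbb T}[1]$ is $w$-connective, and only the $w\le n$ matter.

Now $\mathrm{gr}^w$ is the weight $w$ part of $THH(\mathrm{gr}\,B)$. The coaction $\mathrm{gr}\,B\to\mathrm{gr}\,B\otimes\mathbb S[\mathbb N]$ makes it an equivariant retract of $THH(\mathrm{gr}\,B)\otimes(\mathbb T/C_w)_+$. The latter is induced from a $C_w$-equivariant $THH(\mathbb F_p)$-module. Since $\pi_0THH(\mathbb F_p)^{hC_w}=\mathbb Z_p/pw$, it is killed by $pw$. Finally, $p^nn!$ divides $p^{2n}$ in $\mathbb Z_p$. ∎

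**6.2 Theorem.** *Fix $a,s\ge0$. Consider rings $B$ in which $p$ is nilpotent, with a two-sided ideal $J$ such that $p^a\in J$ and $J^{2^s}\subset pB$. There is a natural $p^{i(a+4s+14)}$-isogeny $\tau_{<2i}K(B,J)\to\tau_{<2i}G(B)$.*

*Proof.* Set $\bar B:=B/J$ and $J':=J+pB$. Consider the maps
$$
G(B)\xleftarrow{\ \lambda\ }F(B)\xrightarrow{\ f_1\ }K(B,J')\xleftarrow{\ f_2\ }K(B,J).
$$
We bound the cones of $f_1$ and $f_2$ in degrees $\le2i$.

The cone of $f_1$ is the relative $K$-theory of $B\otimes\mathbb F_p\to B/J'$. This map is a composition of $1+s$ square-zero steps, the first being the Postnikov truncation. By 6.1 the cone is killed by $p^{4i(1+s)}$.

The cone of $f_2$ is $K(\bar B,p\bar B)$. It is an extension of the relative $K$-theory of one square-zero step by $F(\bar B)$. The spectrum $G(\bar B)$ has a filtration with quotients $HH(\bar B)[2k+1]$, $k\ge0$, each killed by $p^a$. So it is killed by $p^{ai}$ in degrees $\le2i$. By 2.2(i), $F(\bar B)$ is killed in these degrees by $d_{i+1}p^{ai}$. Hence the cone of $f_2$ is killed by $p^{4i}d_{i+1}p^{ai}$.

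Apply 1.1 to $f_1$ and $f_2$, and compose the three isogenies. Since $d_i$ divides $p^{2i}$ and $d_{i+1}$ divides $p^{4i}$, the resulting denominator divides $p^{i(a+4s+14)}$. ∎

**6.3** Taking $(B,J)=(A_j,IA_j)$ gives the last assertion of 0.1, with no condition on $A$.

If $A$ has bounded $p$-torsion, then $\{A_j\}$ is isogenous to the corresponding tower for the torsion-free quotient of $A$. The same holds for its tensor powers, derived or not. So by the proof of 2.3, the derived and the underived cyclic pro-complexes are quasi-isogenous. This recovers the comparison of [B], in each finite range of degrees, without the hypothesis on the stable rank.
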